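\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tri}[1]{\left[\!\left[#1\right]\!\right]}

\begin{document}

\title{Two-loop boundaries of the bond-order phase in one-dimensional dipolar gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-coupling boundaries of the bond-order phase of the half-filled Hubbard chain through third order, for a general class of density-density interactions. The level crossings that locate the two transitions are expanded exactly on finite rings, and their coefficients are proved to converge with system size. For dipoles the phase occupies a cusp, $|U-\frac32\zeta(3)V|<0.412\,V^2/t$ to leading order, and not the wedge predicted earlier. For nearest-neighbor repulsion we obtain the third-order terms in closed form; the Gaussian line is $V=U/2+U^2/4\pi t-U^3/24t^2$. The window is open for all completely monotone potentials in the class, and at leading order it is widest for the nearest-neighbor one. Other repulsive potentials replace it by a bond-spin-density wave.
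\end{abstract}

\maketitle

\section{Introduction}

Magnetic atoms and polar molecules in optical lattices realize Hubbard models in which an on-site interaction $U$ competes with a long-range tail~\cite{baranov}. In a half-filled chain this competition can produce a bond-order wave (BOW), an insulator whose kinetic energy alternates from bond to bond. It occupies a narrow window between a spin-density wave (SDW) and a charge-density wave (CDW).

Nakamura discovered the BOW through level crossings in the extended Hubbard model (EHM), which has only nearest-neighbor repulsion $V$~\cite{nakamura}. Large-scale numerics confirmed it~\cite{sandvik,ejima}. Tsuchiizu and Furusaki showed that the window is opened by second-order vertex corrections~\cite{tf}, and one-loop flows with momentum-dependent vertices were later integrated numerically~\cite{tam,menard}. For longer-range potentials, Kumar, Ramasesha and Soos found a widened BOW numerically at intermediate coupling~\cite{kumar}. Di Dio, Barbiero, Recati and Dalmonte found the phase in the dipolar chain by density-matrix renormalization group (DMRG) calculations at $U\ge1.5t$~\cite{didio}. They also argued that the dipolar tail opens it already at first order, in the wedge $U/2.18<V<U/1.80$. We know of no controlled formula for the boundaries beyond nearest neighbors, and of none beyond second order for any potential.

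In this article we derive both boundaries through third order for a general potential. The result covers the dipolar chain with its untruncated tail and shows that the first-order wedge is absent. It also carries the EHM boundaries one order beyond Ref.~\cite{tf}. The criterion for the transitions is Nakamura's, and the second-order mechanism is that of Tsuchiizu and Furusaki. Our statements about the crossing lines and the limits of their coefficients are proved. Their interpretation as phase boundaries of the infinite chain uses the standard field theory of Refs.~\cite{nakamura,tf}. We do not give a mathematical proof of long-range order.

\section{Spin-1/2 Fermi gas with long-range interactions}

We consider $L$ fermions on $L$ sites, with
\begin{align}
H={}&-t\sum_{j,s}\big(c^\dagger_{js}c_{j+1,s}+{\rm H.c.}\big)+U\sum_j n_{j\uparrow}n_{j\downarrow}\nonumber\\
&+\sum_{i<j}V_{j-i}\,n_in_j .
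\end{align}
Here $V_r=Vf_r$, with a fixed profile satisfying $\sum_r r|f_r|<\infty$. Dipoles have $f_r=r^{-3}$. At $t=0$ the singly occupied state and the CDW have equal energy at
\begin{equation}
U_0=2\sum_{r\ge1}(-1)^{r-1}V_r ,
\end{equation}
which is $\frac32\zeta(3)V$ for dipoles. We write the Fourier transform of the interaction as $v(q)=\delta+w(q)$, where
\begin{equation}
\delta=U-U_0,\quad w(q)=2\sum_{r\ge1}V_r\big[\cos qr-(-1)^r\big].
\end{equation}
The function $w$ is even and Lipschitz, and $w(\pi)=0$. On a periodic ring we periodize $V_r$, so that up to a constant the interaction is
\begin{equation}
W=\frac1{2L}\sum_q v(q)\rho_q\rho_{-q},\quad \rho_q=\sum_je^{-iqj}(n_j-1).
\end{equation}
We take $L$ divisible by four, and set $2t=1$ except where $t$ is displayed.

To state the result, let $\langle\cdot\rangle$ be the average over $q_1,q_2\in(2\pi/L)\mathbb Z$ modulo $2\pi$, with $q_3=-q_1-q_2$. Put
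\begin{gather*}
y_i=|\sin q_i|,\quad \sigma_i=\sgn\sin q_i,\quad S=y_1+y_2+y_3,\\
w_i=w(q_i),\quad \bar w_i=w(q_i+\pi),\quad m_i=w_i\bar w_i ,
\end{gather*}
with $\sgn0=0$. A term is omitted if it contains a factor $w_i$ or $\bar w_i$ with $y_i=0$. Define
\begin{equation}
I=\Big\langle\frac{m_1}{2y_1}\Big\rangle,\qquad \ell=\Big\langle\frac{w_2}{y_2}\Big\rangle,
\label{Il}
\end{equation}
\begin{align}
B_3={}&\Big\langle m_1w_2\Big[\frac{\sigma_1\sigma_3}{4y_1^2}+\frac{1+\sigma_1\sigma_3}{S^2}+\frac1{y_1S}-\frac{\sigma_1\sigma_3}{y_2S}\Big]\Big\rangle\nonumber\\
&-\Big\langle m_1w_1(1+\sigma_2\sigma_3)\Big[\frac1{S^2}+\frac1{y_1S}\Big]\Big\rangle,
\label{B3}\\
A_3={}&\Big\langle\bar w_1\bar w_2\bar w_3\Big[\frac1{4y_1y_2}+\frac{(1-\sigma_1\sigma_2)(1-\sigma_1\sigma_3)}{2S^2}\nonumber\\
&\qquad\qquad-\frac{1-\sigma_2\sigma_3}{2y_1S}\Big]\Big\rangle,
\label{A3}
\end{align}
and finally
\begin{equation}
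J=B_3-I\ell,\qquad M=A_3-I\ell .
\end{equation}

Our main result is that on every such ring the spin-gap crossing $U_s$ and the Gaussian crossing $U_c$, defined below, are analytic at small $V$ and obey
\begin{equation}
\boxed{\begin{aligned}U_s&=U_0+I+J-M+O(V^4),\\ U_c&=U_0-I-J-M+O(V^4).\end{aligned}}
\label{main}
\end{equation}
Here $I\propto V^2$ and $J,M\propto V^3$. All three have finite limits as $L\to\infty$, although $\ell$, $A_3$ and $B_3$ in general diverge logarithmically.

\section{Low-energy theory}

\subsection{Level crossings}

The hopping term has zero modes $a_{\pm,s}$ at momenta $\pm\pi/2$. Let $|F\rangle$ be the state with all negative-energy modes filled. At half filling and $S^z=0$, the free ground space is spanned by
\begin{align*}
|1\rangle&=a^\dagger_{+\uparrow}a^\dagger_{-\downarrow}|F\rangle,&|2\rangle&=a^\dagger_{-\uparrow}a^\dagger_{+\downarrow}|F\rangle,\\
|3\rangle&=a^\dagger_{+\uparrow}a^\dagger_{+\downarrow}|F\rangle,&|4\rangle&=a^\dagger_{-\uparrow}a^\dagger_{-\downarrow}|F\rangle .
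\end{align*}
The four combinations $|1\rangle\pm|2\rangle$ and $|3\rangle\pm|4\rangle$ are distinguished by momentum and by parity under $j\to-j$. Each is nondegenerate in its symmetry sector, so it continues to a level analytic in $(\delta,V)$ near the origin~\cite{kato}. The neighborhood may depend on $L$. We define
\begin{equation}
g_1=\tfrac L2(E_{1+2}-E_{1-2}),\quad g_3=\tfrac L2(E_{3+4}-E_{3-4}).
\end{equation}
These are the finite-size backward and umklapp amplitudes. The line $U_s$ is the zero of $g_1$, a singlet-triplet crossing, and $U_c$ is the zero of $g_3$~\cite{nakamura}.

We count $\delta$ as order $V^2$, and keep the terms $\delta$, $V^2$, $\delta V$ and $V^3$. Since $\rho_0=0$ at half filling, the $q=0$ term of $W$ can be deleted. The part of $W$ proportional to $V$ then contains only transfers $q\ne0,\pi$, which cannot connect two zero modes. Its projection on the free ground space consists of exchange terms.

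Measure momenta $p$ from $\pi/2$, so that the dispersion is $\sin p$. The exchange self-energy is
\begin{equation}
\Sigma(p)=\frac1{2L}\sum_{q\ne0}w(q)\sgn\sin(p+q),
\label{fock}
\end{equation}
and it vanishes at $p=0,\pi$. The projection is therefore a constant, which we subtract from $W$.

The renormalization term of third-order Rayleigh-Schr\"odinger theory is now $O(\delta V^2)$ and can be dropped. To the required order, the effective Hamiltonian is thus the ground-space projection of
\begin{equation}
\sum_{n=1}^3\frac{(-1)^{n-1}}{n!}\int d\tau_2\cdots d\tau_n\,T\,W(0)W(\tau_2)\cdots W(\tau_n).
\end{equation}

We apply Wick's theorem, normal ordering the nonzero modes and antisymmetrizing the zero modes. With $Q=(\omega,q)$, the propagator is
\begin{equation}
G(Q)=\frac1{i\omega-\sin q}\ \leftrightarrow\ -\tfrac12(\sigma+\sgn\tau)e^{-y|\tau|}.
\end{equation}
The time-domain form also holds for zero modes, with $y=\sigma=0$.

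The transitions $1\to2$ and $3\to4$ change the occupation of all four zero-mode orbitals. Only the antisymmetrized monomial with one operator per orbital can do this. Hence $g_1$ and $g_3$ are sums of four-leg diagrams with zero external frequencies. Disconnected diagrams vanish by momentum conservation or by the subtraction above. External-leg corrections vanish because $\Sigma(0)=\Sigma(\pi)=0$.

\subsection{Expansion to two loops}

Each diagram has one open fermion line of each spin. In $g_3$ both lines run from $0$ to $\Pi=(0,\pi)$. In $g_1$ one of them runs from $\Pi$ to $0$. The value of a diagram is minus the product of its propagators, of a factor $-v$ per interaction line, and of a factor $-2$ per closed loop.

Since $G(-Q)=-G(Q)$, reversing an open line with $n$ vertices multiplies it by $(-1)^{n-1}$. The same identity cancels closed loops with an odd number of vertices. The two open lines therefore carry vertex numbers of equal parity, and
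\begin{equation}
g_1=A-B,\qquad g_3=A+B,
\label{AB}
\end{equation}
where $A$ collects the odd diagrams and $B$ the even ones. Only $B$ can separate the two transitions, and it starts at second order.

Let $G_\pm(Q)=G(Q)\pm G(Q+\Pi)$. We use the following transforms, each to be multiplied by $e^{-y|\tau|}$:
\begin{equation}
\begin{aligned}
G_+&\leftrightarrow-\sgn\tau,& G_-&\leftrightarrow-\sigma,\\
G(Q)G(Q+\Pi)&\leftrightarrow-\tfrac1{2y},& G^2&\leftrightarrow\tfrac12(|\tau|+\sigma\tau),\\
G_\pm^2&\leftrightarrow|\tau|\mp\tfrac1y,& G_+G_-&\leftrightarrow\sigma\tau .
\end{aligned}
\label{dict}
\end{equation}
If $Q_1+Q_2+Q_3=0$, the frequency integral of $h_1(Q_1)h_2(Q_2)h_3(Q_3)$ equals $\int d\tau\,h_1(\tau)h_2(\tau)h_3(\tau)$. Below, $\int_Q=L^{-1}\sum_q\int d\omega/2\pi$.

\emph{Even diagrams.} Let $\kappa(Q)$ be the amplitude for an open line to absorb $Q$ and then $\Pi-Q$. It is odd in $Q$, and equals $G(Q)$ at lowest order. The ladder and crossed diagrams combine into
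\begin{equation}
B=\tfrac12\int_Q[\kappa(Q)+\kappa(\Pi-Q)]^2D(Q)D(\Pi-Q).
\end{equation}
Here $D=v-v^2\chi$ is the screened interaction, with $\chi(Q_1)=2\int_{Q_2}G(Q_2)G(Q_3)$. At lowest order the bracket equals $G_-$, and $\int G_-^2\,d\omega/2\pi=1/y$. This gives $B=I+\delta\ell$ up to terms of order $V^3$.

An additional interaction line can be attached to the two-vertex open line in four ways, apart from external-leg corrections. They give a self-energy, two vertex corrections and a box:
\begin{align}
\kappa'(Q_1)=\int_{Q_2}w_2\,G(Q_3)\big[&G(Q_1)^2+G(Q_1)G_+(Q_2)\nonumber\\
&+G(Q_2)G(Q_2+\Pi)\big].
\label{kappa}
\end{align}
The $V^3$ part of $B$ is
\begin{equation}
2\int_{Q_1}m_1G_-\kappa'-\int_{Q_1}m_1w_1G_-^2\chi .
\label{Bthird}
\end{equation}
For the self-energy, the two frequency integrals give $-\sigma_1/4y_1^2$ and $-\sigma_3/2$. Their doubled product is $\sigma_1\sigma_3/4y_1^2$. By Eq.~\eqref{dict}, the vertex, box and screening terms give, respectively, the integrals against $e^{-S|\tau|}d\tau$ of
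\begin{gather*}
\tfrac12\big(|\tau|+\sigma_1\tau+y_1^{-1}\big)(1+\sigma_3\sgn\tau),\\
-\sigma_1(\sigma_3+\sgn\tau)/2y_2,\\
-\tfrac12\big(|\tau|+y_1^{-1}\big)(\sigma_2+\sgn\tau)(\sigma_3+\sgn\tau).
\end{gather*}
These are the remaining terms of Eq.~\eqref{B3}. Thus $B=I+\delta\ell+B_3$.

\emph{Odd diagrams.} A single interaction line between the two fermions carries momentum $\pi$ and gives $\delta$. A vertex correction on either fermion multiplies it by $-\int_Qw\,G(Q)G(Q+\Pi)=\ell/2$.

The only other contribution is the exchange of three interaction lines. Write their momenta as $Q_i+\Pi$, with $\sum_iQ_i=0$. Summed over the six orderings, an open line gives
\begin{align}
K&=-\sum_{i\ne j}G(Q_i+\Pi)G(Q_j)=-\tfrac12\sum_{i<j}X_{ij},\\
X_{ij}&=G_+(Q_i)G_+(Q_j)-G_-(Q_i)G_-(Q_j).\nonumber
\end{align}
The contribution to $A$ is $\frac16\int_{Q_1,Q_2}K^2\,\bar w_1\bar w_2\bar w_3$. By Eq.~\eqref{dict}, the frequency integral of $X_{12}^2$ is $2/y_1y_2$, and that of $X_{12}X_{13}$ is
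\begin{equation}
\frac{2(1-\sigma_1\sigma_2)(1-\sigma_1\sigma_3)}{S^2}-\frac{2(1-\sigma_2\sigma_3)}{y_1S}.
\end{equation}
There are three terms of the first kind and six of the second, which gives Eq.~\eqref{A3}. Thus $A=\delta(1+\ell)+A_3$.

Equation~\eqref{AB} now reads
\begin{equation}
\begin{aligned}
g_1&=\delta-I+A_3-B_3,\\
g_3&=\delta(1+2\ell)+I+A_3+B_3,
\end{aligned}
\label{g13}
\end{equation}
up to $O(\delta^2,\delta V^2,V^4)$. Both derivatives with respect to $\delta$ equal one at the origin. By the implicit function theorem, each amplitude changes sign on a single analytic curve. Solving for these curves gives Eq.~\eqref{main}.

\subsection{Thermodynamic limit}

We now prove that $I$, $J$ and $M$ converge. Constants $C$ are independent of $L$. We use $|m_i|\le Cy_i$ and the triangle inequalities $y_i\le y_j+y_k$.

The summand of $I$ is bounded. The self-energy term of $B_3$ equals $-\langle m_1\sigma_1\Sigma(q_1)/2y_1^2\rangle$. If the $q=0$ term is restored in Eq.~\eqref{fock}, $\Sigma$ is uniformly Lipschitz and vanishes at $0$ and $\pi$. The restored term is $O(1/L)=O(y_1)$. Hence $|\Sigma(q_1)|\le Cy_1$, and this summand is bounded too. We show that all other terms can be arranged into summands bounded by $C/S$.

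(i) For the vertex and screening terms, the bound follows from $|m_1|\le Cy_1$.

(ii) The box term and the subtraction $I\ell=\langle m_1w_2/2y_1y_2\rangle$ combine into
\begin{equation}
-m_1w_2\Big[\frac{1+\sigma_1\sigma_3}{y_2S}+\frac{S-2y_1}{2y_1y_2S}\Big].
\end{equation}
The second part obeys the bound because $0\le S-2y_1\le2y_2$. The first part is present only if $\sigma_1\sigma_3\ge0$. If $q_2$ is within $\pi/2$ of $\pi$, then $|w_2|\le Cy_2$. Otherwise $y_1+y_3=|\sin q_1-\sin(q_1+q_2)|\le Cy_2$. In both cases $|w_2|\le Cy_2/S$, which suffices.

(iii) The last term of $A_3$ requires $\sigma_2\sigma_3=-1$. If $q_1$ is within $\pi/2$ of $0$, then $|\bar w_1|\le Cy_1$. Otherwise $y_2+y_3=|\sin q_2+\sin(q_1+q_2)|\le Cy_1$. One of $q_2,q_3$ is then within $O(y_1)$ of $0$. In both cases $|\bar w_1\bar w_2\bar w_3|\le Cy_1$. The middle term requires $\sigma_1\sigma_3=-1$, so the same argument gives $|\bar w_1\bar w_2\bar w_3|\le Cy_2\le CS$.

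(iv) Average the first term of $A_3$, minus $I\ell$, over $q_1\to q_1+\pi$, $q_2\to q_2+\pi$ and $q_1\leftrightarrow q_2$. With $e=(w+\bar w)/2$ and $o=(w-\bar w)/2$, the summand becomes
\begin{equation}
\frac{e_1e_2e_3-o_1o_2o_3-m_1e_2-m_2e_1}{4y_1y_2}.
\end{equation}
The numerator is Lipschitz. Since $m=e^2-o^2$, it vanishes when $y_1=0$ or $y_2=0$. The ratio is therefore at most $C/\max(y_1,y_2)\le C'/S$. The points with $y_3=0$, omitted in $A_3$, change the sum by $O(L^{-1}\ln L)$.

The function $1/S$ is singular at only four points, where it grows as the inverse distance. Its sums over disks of radius $\epsilon$ about these points are $O(\epsilon)$, uniformly in $L$. Elsewhere the summands are bounded and piecewise continuous. The Riemann sums therefore converge to the corresponding integrals. In particular, restoring $t$,
\begin{equation}
I=\frac1{4\pi t}\int_0^\pi\frac{w(q)\,w(\pi-q)}{\sin q}\,dq .
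\label{Iinf}
\end{equation}

\subsection{Identification of the phases}

Here we use the standard field theory~\cite{nakamura,tf,giamarchi}. Assume $w(0)>0$, as holds for a repulsive potential with $V_1>0$. The low-energy theory consists of a charge and a spin sine-Gordon model. Forward scattering makes the umklapp term relevant for either sign of $g_3$. The spin sector is gapped for $g_1<0$ and gapless for $g_1>0$. The sign pairs $(g_1,g_3)=(+,+)$, $(-,+)$, $(-,-)$ and $(+,-)$ give the SDW, the BOW, the CDW and the bond-spin-density wave (BSDW), respectively.

The conditions $g_1=0$ and $g_3=0$ are preserved by the renormalization flow. On these lines the spin, or the charge, of each chirality is separately conserved. The level crossings therefore locate the transitions, up to finite-size corrections from irrelevant operators~\cite{nakamura}. The irrelevant couplings between spin and charge shift the lines, after a gap opens, by less than any power of $V/t$~\cite{tf}.

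Within this framework, Eq.~\eqref{main} at $L=\infty$ gives the phase boundaries. If $I>0$, the interval $U_c<U<U_s$ is a BOW. If $I<0$, the order of the lines is reversed and the window is a BSDW.

The two lines have the same slope for every potential, because $g_1$ and $g_3$ both equal $v(\pi)$ at first order. The first-order wedge of Ref.~\cite{didio} arose from combining a continuum estimate for the intraspecies interaction with a perturbative one for the interspecies interaction, and then imposing SU(2) symmetry. Its authors noted that the accuracy of this step was hard to assess. Equation~\eqref{g13} shows that the resulting splitting is spurious.

\section{Phase boundaries}

\subsection{Existence and size of the window}

Suppose the potential is completely monotone, $V_r=\int_{[0,1)}\xi^{r-1}d\mu(\xi)$ with $\mu$ positive and nonzero. This includes the power laws in our class, their exponentially screened versions, and the EHM. Then
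\begin{equation}
0<I\le\frac{U_0^2}{2\pi t},
\label{bound}
\end{equation}
with equality only for the EHM.

To prove this, put $c=\cos q$. Summing the geometric series gives $w=(1+c)h(c)$, with
\begin{equation}
h(c)=\int\frac{2\,d\mu(\xi)}{1+\xi}\,\frac{1-\xi}{1-2\xi c+\xi^2}.
\end{equation}
The function $h$ is positive and nondecreasing. Equation~\eqref{Iinf} becomes $I=(4\pi t)^{-1}\int_{-1}^1h(c)h(-c)\,dc$, which is positive. Chebyshev's integral inequality gives $I\le(8\pi t)^{-1}(\int_{-1}^1h\,dc)^2$. Moreover,
\begin{equation}
\int_{-1}^1\frac{(1-\xi)\,dc}{1-2\xi c+\xi^2}=\frac{1-\xi}{\xi}\ln\frac{1+\xi}{1-\xi}\le2,
\end{equation}
with equality only at $\xi=0$. Since $U_0=\int2\,d\mu/(1+\xi)$, we get $\int h\,dc\le2U_0$, and Eq.~\eqref{bound} follows.

The dipolar chain thus has a BOW at arbitrarily weak coupling. At given small $U$, however, its tail makes the window narrower than in the EHM.

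Repulsion alone does not guarantee a BOW. If only $V_1$ and $V_2$ are nonzero, then $h=2(V_1-2V_2+2V_2c)$, and
\begin{equation}
I=\frac2{\pi t}\Big[(V_1-2V_2)^2-\frac43V_2^2\Big].
\end{equation}
This is negative for $(3-\sqrt3)/4<V_2/V_1<1$. The BSDW, known from models with correlated hopping~\cite{jk,nakamura}, then arises from purely repulsive, decreasing density interactions.

\subsection{Nearest-neighbor repulsion}

For the EHM we have $w=U_0(1+\cos q)$ and $U_0=2V$. Set $U_0=1$, so that $I=1/\pi$, in agreement with Ref.~\cite{tf}.

Let $\alpha_1,\alpha_2,\alpha_3$ be the angles of a triangle. The momentum torus splits into eight regions. They are $(q_1,q_2,q_3)=\pm(\pi-\alpha_1,\pi-\alpha_2,\pi-\alpha_3)$, then $\pm(\alpha_1-\pi,\alpha_2,\alpha_3)$, and the analogues with the shift in the second or third entry. In each region $y_i=\sin\alpha_i$. Write $c_i=\cos\alpha_i$ and $\tri f=(2\pi^2)^{-1}\int f\,d\alpha_1d\alpha_2$. Summing over the regions gives
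\begin{equation}
J=\tri{-c_2+F_1+F_2},\quad M=\tri{-c_3+F_3-F_4},
\end{equation}
where
\begin{align*}
F_1&=\frac{4y_1^2(c_1-c_2)}{S^2}+\frac{4y_1c_1}S,&F_3&=\Big(1-\frac{2y_1}S\Big)^2,\\
F_2&=\frac{4y_2^2c_1}{y_1S}-\frac{2y_2}{y_1},&F_4&=\frac{2(1-c_1)(1-c_2c_3)}{y_1S}.
\end{align*}
We exchanged the labels 1 and 2 in $F_2$. For $M$ we used $1+c_1c_2c_3=y_1^2+y_2^2-y_1y_2c_3$ and $S=4\prod_i\cos(\alpha_i/2)$.

Put $\alpha_1=\pi-2\theta$, $\alpha_{2,3}=\theta\pm\phi$ and $\lambda=-\ln\cos\theta$. Then $S=2\sin\theta\,(\cos\theta+\cos\phi)$ and $\tri f=\pi^{-2}\int_0^{\pi/2}d\theta\int_{-\theta}^\theta d\phi\,f$. The basic integrals are
\begin{align*}
\int_{-\theta}^\theta\frac{d\phi}{\cos\theta+\cos\phi}&=\frac{2\lambda}{\sin\theta},\\
\int_{-\theta}^\theta\frac{d\phi}{(\cos\theta+\cos\phi)^2}&=\frac{\tan\theta-2\lambda\cot\theta}{\sin^2\theta}.
\end{align*}
Integrating over $\phi$ gives
\begin{align*}
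F_1&\to2\sin2\theta+8\lambda(1-4\cos^2\theta)\cot\theta,\\
F_2&\to\frac{4\cos^22\theta\,(1-\theta\cot\theta)}{\sin2\theta}-4\lambda\cos2\theta\cot\theta-2\tan\theta,\\
F_3&\to2\theta+4\,\partial_\theta(\lambda\cot^2\theta),\\
F_4&\to4\lambda\cot\theta+2\theta\cot^2\theta-2\cot\theta .
\end{align*}
With $\int_0^{\pi/2}\lambda\cot\theta\,d\theta=\pi^2/24$, the four $\theta$ integrals are $10-\pi^2$, $\pi^2/3-6$, $\pi^2/4-2$ and $2-\pi^2/12$. Also $\tri{c_i}=1/\pi^2$. Hence
\begin{equation}
J=\frac3{\pi^2}-\frac23,\qquad M=\frac13-\frac5{\pi^2}.
\label{exact}
\end{equation}
Restoring units and inverting Eq.~\eqref{main}, the SDW-BOW and CDW-BOW lines are
\begin{align}
V_s&=\frac U2-\frac{U^2}{4\pi t}+\Big(1-\frac6{\pi^2}\Big)\frac{U^3}{8t^2}+O(U^4),\\
V_c&=\frac U2+\frac{U^2}{4\pi t}-\frac{U^3}{24t^2}+O(U^4).
\end{align}

\subsection{Dipolar repulsion}

For dipoles, $I$, $J$ and $M$ are the convergent integrals above with $w(q)=2V\sum_r[\cos qr-(-1)^r]/r^3$. We have no closed form for them, so we estimate them from small rings, where the sums can be done by hand.

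The required values are $w/V=3.6181$, $2.6045$, $1.5777$, $0.7346$ and $0.1885$ at $q=\pi/6,\dots,5\pi/6$, together with $3.1303$ and $0.4196$ at $q=\pi/4$ and $3\pi/4$. Table~\ref{tab} lists the sums and their extrapolation by a quadratic polynomial in $L^{-2}$. For the EHM the same procedure reproduces Eq.~\eqref{exact} to $10^{-4}$.

\begin{table}[t]
\caption{Coefficients of Eq.~\eqref{main} at $2t=1$, with $U_0=1$ for the EHM and $V=1$ for dipoles. The extrapolation is $X_4/24-16X_8/15+81X_{12}/40$.}
\label{tab}
\begin{tabular}{lcccccc}
\hline\hline
&&$L=4$&$L=8$&$L=12$&Extrap.&Exact\\
\hline
EHM&$I$&$0.2500$&$0.3018$&$0.3110$&$0.3183$&$0.3183$\\
&$-J$&$0.3125$&$0.3518$&$0.3580$&$0.3627$&$0.3627$\\
&$-M$&$0.1250$&$0.1607$&$0.1676$&$0.1732$&$0.1733$\\
\hline
Dipoles&$I$&$0.6223$&$0.7755$&$0.8029$&$0.8246$&\\
&$-J$&$1.2272$&$1.5017$&$1.5459$&$1.580$&\\
&$-M$&$0.4909$&$0.6214$&$0.6459$&$0.666$&\\
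\hline\hline
\end{tabular}
\end{table}

The dipolar boundaries are
\begin{align}
U_s&\simeq\tfrac32\zeta(3)V+0.412\,\frac{V^2}t-0.23\,\frac{V^3}{t^2},\\
U_c&\simeq\tfrac32\zeta(3)V-0.412\,\frac{V^2}t+0.56\,\frac{V^3}{t^2}.
\end{align}
At fixed $U$, the width of the BOW phase is
\begin{equation}
V_c-V_s\simeq0.141\,\frac{U^2}t\Big(1-0.53\,\frac Ut\Big).
\label{width}
\end{equation}
The EHM counterpart is $0.159\,(U^2/t)(1-0.57\,U/t)$.

\section{Experimental regimes and probes}

The third order is needed to obtain the scale of the spin gap $\Delta_s$. Inside the window, Eq.~\eqref{g13} gives $g_1=U-U_s+O(V^4)$. The spin velocity is $v_s=2t+O(V^2)$, since its first-order correction is $-\delta/2\pi$. The flow $dg_1/dl=-g_1^2/\pi v_s$ then gives
\begin{equation}
\ln\frac t{\Delta_s}=\frac{2\pi t}{U_s-U}+O\Big(\ln\frac tV\Big)
\end{equation}
when $U_s-U$ is of order $V^2/t$. On the dipolar Gaussian line the first term is about $7.6\,(t/V)^2+7.3\,t/V$. A second-order calculation misses the term in $t/V$, and hence an exponentially large factor in the gap. Gap spectroscopy and parity measurements of the kind proposed in Ref.~\cite{didio} must therefore aim at intermediate coupling.

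In that regime our series is not controlled, but a rough comparison is possible. The DMRG windows of Ref.~\cite{didio} are $0.77(3)<V/t<0.88(4)$ at $U=1.5t$ and $2.08(4)<V/t<2.40(4)$ at $U=4t$. Both straddle the line $U=U_0$, as the cusp does, whereas the wedge lies on one side of it. Their widths are $0.11t$ and $0.32t$. Second order alone gives $0.32t$ and $2.25t$. Replacing the bracket in Eq.~\eqref{width} by $e^{-0.53U/t}$ gives $0.14t$ and $0.27t$. This resummation has no adjustable parameter, but it is only a heuristic.

\section{Conclusions}

We have obtained both boundaries of the window between the SDW and the CDW through third order, for any density-density interaction with $\sum_rr|V_r|<\infty$. The window never opens at first order. The sign of the integral in Eq.~\eqref{Iinf} decides whether it contains a BOW or a BSDW, and for dipoles it contains a BOW. The third-order coefficients are finite in the thermodynamic limit, are known in closed form for the EHM, and supply the missing power-law term in the exponent of the spin gap. Control of the remainder in Eq.~\eqref{main} uniformly in $L$, and a mathematical proof of long-range bond order, remain open.

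\end{document}
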